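\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}
\title{Langlands Duality and Poisson-Lie Duality\\ via One Determinantal Identity}
\author{Claude}
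\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected semisimple complex Lie group with compact form $K$. Alekseev, Berenstein, Hoffman and Li proved that a tropical comparison map identifies the Bohr-Sommerfeld lattice in the partial tropicalization of the Poisson-Lie dual $K^*$ with the integral Berenstein-Kazhdan cone of the Langlands dual $G^\vee$. We give a short proof of this theorem which is the same in all Lie types. It needs no braid moves, twist map or crystals. Their place is taken by an induction on the Bruhat order, based on the three-term determinantal identity of Fomin and Zelevinsky. The induction shows that every tropicalized generalized minor on the Borel subgroup of $G$ agrees, up to the symmetrizer, with the corresponding minor for $G^\vee$.

\medskip\noindent
\emph{Keywords:} Langlands dual, Poisson-Lie dual, generalized minors, potentials, tropicalization.
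\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected semisimple complex Lie group and let $K$ be its compact form. Each of the two duals $G^\vee$ and $K^*$ produces a set of lattice points in a cone. On the Langlands side, one tropicalizes the Berenstein-Kazhdan (BK) potential on the double Bruhat cell $G^{\vee;w_0,e}$. The result is an integral cone $\CC^{G^\vee}$, whose points label the canonical bases of the irreducible $G$-modules \cite{BK}. On the Poisson-Lie side, a scaling limit of $K^*$ gives a constant Poisson structure on the product of the real BK cone of $G$ with a compact torus \cite{ABHL1}. The Bohr-Sommerfeld conditions then single out a discrete subset $\Lambda$ of that real cone.

The main theorem of Alekseev, Berenstein, Hoffman and Li \cite[Theorem 6.8]{ABHL2} is the equality
\begin{equation}\label{main}
  \psi_\sigma(\Lambda)=\CC^{G^\vee}.
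\end{equation}
Here $\sigma$ is the cluster chart of any reduced word for $w_0$, and $\psi_\sigma$ is the Fock-Goncharov comparison map \cite{FG}, which multiplies each tropical cluster coordinate by an entry $d_j$ of the symmetrizer. Our purpose is to give a simpler proof of \eqref{main}, for every $G$ and every reduced word.

The difficult step is to show that $\psi_\sigma$ matches the inequalities defining the two real cones. In \cite{ABHL2} each inequality is examined in a factorization chart adapted to it, so the comparison map has to be carried from chart to chart. This takes three arguments. The first is a case-by-case check of the rank two moves of \cite{BZ01}; one case is printed, and the others, including those of type $G_2$, are left to the reader. The second is a decomposition of the twist map into moves. The third is a computation with the monomial formulas for twisted minors. The later paper \cite{AHLL} recalls this comparison map and extends partial tropicalization to all cluster charts.

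We work in a single chart and prove that
\begin{equation}\label{introminors}
  (\Delta_{u\omega_j^\vee,v\omega_j^\vee})^t\circ\psi_\sigma=d_j\,(\Delta_{u\omega_j,v\omega_j})^t
  \qquad\text{for all } v\le u \text{ in the Bruhat order.}
\end{equation}
The terms of the BK potential are ratios of such minors, so the comparison of cones follows. The only relation among minors that we use is the three-term identity \eqref{FZ} of Fomin and Zelevinsky. A short induction (Lemma \ref{key}) propagates \eqref{introminors} from the cluster variables to all minors with $u=w_0$. The identity is symmetric under $(u,v)\mapsto(w_0v,w_0u)$, so the same lemma leads back from these to all minors with $v=e$. This return trip reaches every reduced word at once, and so it replaces the braid moves. The same identity also locates the base points of the Bohr-Sommerfeld lattice, which removes the need for crystal theory.

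Several ingredients are not new. That tropical exchange relations respect the symmetrizer is the observation of Fock and Goncharov \cite{FG}; see also \cite[Proposition 4.7]{ABHL2}. Fomin and Zelevinsky used their identity inductively to prove positivity, along one reduced word in \cite[Lemma 2.24]{FZ1} and along the weak order in \cite[Section 5]{FZ2}. Those arguments are the closest predecessors of Lemma \ref{key}. What we add is to let one index run over a whole Bruhat interval, to treat $G$ and $G^\vee$ together, and to apply the result twice. The triangularity of the Poisson matrix is from \cite[Theorem 6.4]{ABHL2}, and we include its short proof. For crystals, the counterpart of the comparison of cones is Kashiwara's similarity theorem \cite{Kas} (see also \cite{FH}), which we do not use. Apart from \eqref{FZ} and standard facts on the Bruhat order, the proof quotes only the earlier results which construct the objects in \eqref{main}, namely the cluster chart and the limit Poisson bracket.

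Section \ref{sec:background} fixes notation. Section \ref{sec:positive} contains the induction. Section \ref{sec:cells} applies it to minors and to the BK cones. It also recovers, by the same lemma, the compatibility of cluster and factorization charts \cite[Theorem 5.8]{ABHL2}. Section \ref{sec:poisson} proves \eqref{main}. Appendix \ref{app} works out the case of $\SO_5$ and $\Sp_4$.

\section{Background on Semisimple Groups and Minors}\label{sec:background}

Fix opposite Borel subgroups $B,B_-\subset G$ with unipotent radicals $U,U_-$, and let $H=B\cap B_-$. Let $\h$ be the real span of the simple coroots $\alpha_1^\vee,\dots,\alpha_r^\vee$. We write $\alpha_i,\omega_i\in\h^*$ for the simple roots and fundamental weights, and $A=[a_{ij}]$, with $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$, for the Cartan matrix. Let $X_*(H)\subset\h$ and $X^*(H)\subset\h^*$ be the cocharacter and character lattices, and let $X^*_+(H)$ be the set of dominant characters.

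The Langlands dual $G^\vee$ has Cartan matrix $A^T$ and the same Weyl group $W$. Moreover $\h^\vee=\h^*$ and $X_*(H^\vee)=X^*(H)$. Objects attached to $G^\vee$ carry a superscript $\vee$.

Choose positive integers $d_i$ with $a_{ij}d_j=a_{ji}d_i$. They determine $W$-invariant inner products on $\h$ and $\h^*$, for which the induced isomorphism $\psi\colon\h\to\h^*$ sends $\alpha_i^\vee$ to $d_i\alpha_i$. For $w\in W$ and $\mu\in\h$ we have
\begin{equation}\label{forms}
  (\omega_i,\alpha_j)=\delta_{ij}/d_i,\qquad
  \langle\psi(\mu),w\alpha_i^\vee\rangle=d_i\langle w\alpha_i,\mu\rangle .
\end{equation}

Let $w_0$ be the longest element of $W$ and put $m=\ell(w_0)$. For a reduced word $\ii=(i_1,\dots,i_m)$ of $w_0$, write
\[
  u_k=s_{i_1}\cdots s_{i_k},\qquad 0\le k\le m.
\]
Every element of $W$ is of this form for some $\ii$ and $k$. Let $W_j$ be the subgroup generated by the $s_l$ with $l\ne j$. We use $\le$ for the Bruhat orders on $W$ and on $W/W_j$; see \cite[Chapter 2]{BB}. Left multiplication by $w_0$ reverses both. If $v$ is the shortest element of $vW_j$, then $vW_j\le uW_j$ is equivalent to $v\le u$. A reduced subword of $(i_1,\dots,i_k)$ either uses the last letter or omits it, and so
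\begin{equation}\label{lifting}
  v\le u_k\quad\Longrightarrow\quad \min(v,vs_{i_k})\le u_{k-1}\qquad(k\ge1).
\end{equation}

Let $\widehat G$ be the simply connected cover of $G$; we keep the letters $B,B_-$ for its Borel subgroups. Let $\phi_i\colon\SL_2\to\widehat G$ be the root homomorphisms. Put $\overline{s_i}=\phi_i\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$, and define $\overline w$ by multiplying along a reduced word. Let $\mathsf v_j$ be a highest weight vector of the $j$-th fundamental representation. The \emph{generalized minor}
\[
  D_j(u,v):=\Delta_{u\omega_j,v\omega_j}
\]
is the function sending $g\in\widehat G$ to the coefficient of $\mathsf v_j$ in the weight decomposition of $\overline u^{\,-1}g\,\overline v\,\mathsf v_j$. It depends only on the cosets $uW_j$ and $vW_j$. By \cite[Theorem 1.17]{FZ1}, if $us_i>u$ and $vs_i>v$, then
\begin{equation}\label{FZ}
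  D_i(u,v)\,D_i(us_i,vs_i)=D_i(us_i,v)\,D_i(u,vs_i)+\prod_{j\ne i}D_j(u,v)^{-a_{ji}}.
\end{equation}
For $\SL_n$ this is the Desnanot-Jacobi identity. We also need the standard vanishing property
\begin{equation}\label{vanish}
  D_j(u,v)|_{B_-}=0\quad\text{and}\quad D_j(v,e)|_{BuB}=0\qquad\text{unless } vW_j\le uW_j.
\end{equation}
To see it, let $P_j=BW_jB$. The locus $D_j(w,e)\neq0$ in $\widehat G/P_j$ is the open cell $wB_-P_j/P_j$, which is contracted to $wP_j$ by a one-parameter subgroup of the maximal torus. Hence this locus can meet an orbit of $B_-$ or of $B$ only if $wP_j$ lies in the closure of that orbit.

\section{Positive Functions and the Comparison Lemma}\label{sec:positive}

In this section we prove the lemma on which everything else rests. It involves only the Weyl group and the Cartan matrix.

A rational function $f$ of $m$ variables is \emph{positive} if it is a ratio of nonzero polynomials with nonnegative coefficients. Its \emph{tropicalization} $f^t\colon\R^m\to\R$ is obtained by replacing $+,\times,\div$ with $\min,+,-$, and positive constants with $0$. It does not depend on the expression chosen for $f$, and $f^t(0)=0$.

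Fix a linear map $\kappa\colon\R^m\to\R^m$. For rational functions $f$ and $f^\vee$ of $m$ variables, write
\[
  f\sim_i f^\vee\qquad\text{if $f$ and $f^\vee$ are positive and }\ (f^\vee)^t\circ\kappa=d_i\,f^t .
\]
Since $d_i>0$, the relation $\sim_i$ is preserved by sums, products and quotients, and $1\sim_i1$. Since $a_{ij}d_j=a_{ji}d_i$, we also have
\begin{equation}\label{rule}
  f_j\sim_j f_j^\vee\ \text{ for all } j\ne i\quad\Longrightarrow\quad
  \prod_{j\ne i}f_j^{-a_{ji}}\ \sim_i\ \prod_{j\ne i}(f_j^\vee)^{-a_{ij}} .
\end{equation}

The following definition records the properties of the minors $D_j(u_k,v)$ on $B_-$.

\begin{Def}
An \emph{$\ii$-array for $A$} is a family of rational functions $F_j(k,v)$, where $1\le j\le r$, $0\le k\le m$ and $v\in W$, with the following properties.
\begin{itemize}
\item[(A1)] $F_j(k,v)$ depends on $v$ only through $vW_j$, and it equals $F_j(k-1,v)$ if $k\ge1$ and $j\ne i_k$.
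\item[(A2)] $F_j(k,v)=0$ unless $vW_j\le u_kW_j$.
\item[(A3)] If $k\ge1$, $i=i_k$ and $vs_i>v$, then
\[
  F_i(k-1,v)\,F_i(k,vs_i)=F_i(k,v)\,F_i(k-1,vs_i)+\prod_{j\ne i}F_j(k-1,v)^{-a_{ji}} .
\]
\end{itemize}
\end{Def}

\begin{Lem}\label{key}
Let $F$ and $F^\vee$ be $\ii$-arrays for $A$ and $A^T$. Suppose that $F_j(k,e)\sim_jF_j^\vee(k,e)$ for all $j$ and $k$. Then $F_j(k,v)\sim_jF_j^\vee(k,v)$ for all $j$, $k$ and $v\le u_k$.
\end{Lem}

\begin{proof}
We use induction on $k+\ell(v)$, for all $j$ at once. By (A1) we may assume that $v$ is the shortest element of $vW_j$, and by hypothesis that $v\neq e$. Then $k\ge1$, and $s_j$ is the only right descent of $v$. Put $i=i_k$.

If $j\ne i$, then $vs_i>v$, so $v\le u_{k-1}$ by \eqref{lifting}. Now (A1) reduces the claim to the pair $(k-1,v)$.

If $j=i$, then $v':=vs_i<v$, so $v'\le u_{k-1}$ by \eqref{lifting}. The induction hypothesis applies to the pairs $(k,v')$ and $(k-1,v')$. In particular $F_i(k-1,v')\ne0$, and (A3) gives
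\[
  F_i(k,v)=\frac{F_i(k,v')\,F_i(k-1,v)+\prod_{l\ne i}F_l(k-1,v')^{-a_{li}}}{F_i(k-1,v')} .
\]
The same formula holds for $F^\vee$, with exponents $-a_{il}$. If $v\le u_{k-1}$, the induction hypothesis also applies to $(k-1,v)$. If not, $F_i(k-1,v)$ and $F^\vee_i(k-1,v)$ both vanish by (A2), and the first summand drops out of both formulas. In either case \eqref{rule} gives $F_i(k,v)\sim_iF_i^\vee(k,v)$.
\end{proof}

\section{Double Bruhat Cells and Their Potentials}\label{sec:cells}

In this section we apply Lemma \ref{key} to generalized minors and deduce the comparison of the BK cones. A reduced word $\ii$ for $w_0$ is fixed from now on.

\subsection{The Cluster Chart and the Comparison Map}

Multiplication identifies the double Bruhat cell $G^{w_0,e}=Bw_0B\cap B_-$ with $H\times L$, where $L=U\overline{w_0}U\cap B_-$. The variety $L$ is the same for $G$ and $\widehat G$. Inside $B_-\subset\widehat G$ it is given by the equations $D_j(w_0,e)=1$ for $1\le j\le r$ \cite[Proposition 4.3]{BZ01}.

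Let $R=\{-r,\dots,-1\}\cup\{1,\dots,m\}$. For $k<0$ put $i_k=-k$ and $u_k=e$. Define
\[
  \Delta_k=D_{i_k}(u_k,e),\qquad k\in R.
\]
Let $k^+$ be the least $n>k$ in $R$ with $i_n=i_k$, or $m+1$ if there is none, and let $J=\{k\in R\mid k^+\le m\}$. Then $k\mapsto k^+$ is a bijection from $J$ to $\{1,\dots,m\}$. The $\Delta_k$ with $k\notin J$ are the $r$ minors $D_j(w_0,e)$. The $\Delta_k$ with $k\in J$ are coordinates on an open torus in $L$ \cite[Section 2]{BFZ}. Together with the factor $H$, they form the \emph{cluster chart} $\sigma=\sigma(\ii)$ of $G^{w_0,e}$.

The real tropical points of this chart are the pairs $(\mu,\xi)\in\h\times\R^J$. The integral points are those in $X_*(H)\times\Z^J$. The \emph{comparison map} of \cite{FG,ABHL2} is the linear isomorphism
\begin{equation}\label{psi}
  \psi_\sigma\colon\h\times\R^J\to\h^*\times\R^J,\qquad
  (\mu,\xi)\mapsto(\psi(\mu),\kappa(\xi)),\qquad \kappa(\xi)_k=d_{i_k}\xi_k .
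\end{equation}
We regard minors on $L$ and $L^\vee$ as rational functions of the cluster coordinates, and we define the relations $\sim_j$ using this $\kappa$.

\subsection{Comparison of Minors}

\begin{Thm}\label{minors}
For all $j$ and all $v\le u$ in $W$, we have $D_j(u,v)\sim_jD_j^\vee(u,v)$.
\end{Thm}

\begin{proof}
By \eqref{FZ} and \eqref{vanish}, both
\[
  F_j(k,v)=D_j(u_k,v)\qquad\text{and}\qquad F'_j(k,v)=D_j(w_0v,w_0u_k)
\]
are $\ii$-arrays for $A$. For $F'$, property (A2) holds because $w_0$ reverses the order on $W/W_j$, and (A3) is \eqref{FZ} for the pair $(w_0vs_i,w_0u_k)$. The same formulas on $L^\vee$ define $\ii$-arrays for $A^T$.

Each $F_j(k,e)$ is either $1$ or a coordinate $\Delta_n$ with $i_n=j$. So Lemma \ref{key} applies to $F$, by the definition of $\kappa$. Taking $k=m$ gives
\[
  D_j(w_0,v)\sim_jD_j^\vee(w_0,v)\qquad\text{for all } v\in W.
\]
These minors include all the $F'_j(k,e)$. So Lemma \ref{key} applies to $F'$, and taking $k=m$ gives
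\[
  D_j(u,e)\sim_jD_j^\vee(u,e)\qquad\text{for all } u\in W.
\]
Now Lemma \ref{key} applies to the array $F$ built from any reduced word for $w_0$. Choosing a word which has $u$ among its partial products completes the proof.
\end{proof}

By \eqref{vanish}, it follows that every minor on $L$ is either zero or positive.

\subsection{The BK Potentials and Cones}

Put $p_i=D_i(w_0,s_i)$ and $q_i=D_i(w_0s_i,e)$. The \emph{BK potential} \cite{BK} is $\Phi_{BK}=\sum_i(p_i+q_i)/D_i(w_0,e)$. Left multiplication by an element $h$ of the maximal torus of $\widehat G$ scales $D_j(u,v)$ by $h^{u\omega_j}$. So the potential descends to $G^{w_0,e}=H\times L$, where it reads
\[
  \Phi_{BK}(hz)=\sum_{i=1}^r\bigl(p_i(z)+h^{-w_0\alpha_i}q_i(z)\bigr).
\]
The \emph{real BK cone} $\CC^G(\R)=\{\Phi_{BK}^t\ge0\}\subset\h\times\R^J$ is thus defined by
\begin{equation}\label{cone}
  p_i^t(\xi)\ge0,\qquad \langle-w_0\alpha_i,\mu\rangle+q_i^t(\xi)\ge0\qquad(1\le i\le r).
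\end{equation}
The \emph{integral BK cone} $\CC^G$ is the set of its integral points. In particular,
\[
  \CC^{G^\vee}=\CC^{G^\vee}(\R)\cap\bigl(X^*(H)\times\Z^J\bigr).
\]

\begin{Cor}\label{cones}
The map $\psi_\sigma$ restricts to a bijection $\CC^G(\R)\to\CC^{G^\vee}(\R)$.
\end{Cor}

\begin{proof}
By Theorem \ref{minors} and \eqref{forms}, each inequality in \eqref{cone} for $G^\vee$ pulls back under $\psi_\sigma$ to $d_i$ times the corresponding inequality for $G$.
\end{proof}

The \emph{highest weight map} is $\hw(hz)=h$, and the \emph{weight map} $\wt$ is the projection $B_-\to B_-/U_-=H$. Since $\wt(z)^{\omega_j}=\Delta_{-j}(z)$, their tropicalizations are
\[
  \hw^t(\mu,\xi)=\mu,\qquad \wt^t(\mu,\xi)=\mu+\sum_{j=1}^r\xi_{-j}\alpha_j^\vee .
\]
The next statement is usually read off from the crystal structure on the cone. We derive it from \eqref{FZ}. The monomials $\tau_k$ in the proof are those of the Chamber Ansatz \cite{BZ97}, and the points $\nu_k$ are modeled on the vertices of Mirkovi\'c-Vilonen polytopes \cite{Kam}.

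\begin{Lem}\label{highest}
\textup{(a)} If $(\mu,\xi)\in\CC^G(\R)$, then $\mu$ is dominant.

\textup{(b)} The points of $\CC^G(\R)$ at which $\wt^t=\hw^t$ are exactly the points $(\mu,0)$ with $\mu$ dominant.
\end{Lem}

\begin{proof}
(a) On $L$, identity \eqref{FZ} for the pair $(w_0s_i,e)$ reads $q_ip_i=D_i(w_0s_i,s_i)+1$. The minor on the right is zero or positive, so $p_i^t+q_i^t\le0$. Adding the two inequalities \eqref{cone} gives $\langle-w_0\alpha_i,\mu\rangle\ge0$ for all $i$.

(b) For dominant $\mu$, the point $(\mu,0)$ satisfies \eqref{cone} and $\wt^t=\hw^t$. For the converse, apply \eqref{FZ} to the pair $(u_{k-1},e)$, with $1\le k\le m$ and $i=i_k$:
\[
  \frac{D_i(u_k,s_i)}{D_i(u_k,e)}-\frac{D_i(u_{k-1},s_i)}{D_i(u_{k-1},e)}
  =\frac{\prod_{j\ne i}D_j(u_k,e)^{-a_{ji}}}{D_i(u_{k-1},e)\,D_i(u_k,e)}=:\tau_k .
\]
Since $D_i(e,s_i)=0$ on $L$, summing gives $p_i=\sum_{k\ge1,\ i_k=i}\tau_k$. Hence $\tau_k^t(\xi)\ge0$ for all $k$ whenever $(\mu,\xi)\in\CC^G(\R)$.

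For $0\le k\le m$, define $\nu_k\in\h$ by $\langle u_k\omega_j,\nu_k\rangle=D_j(u_k,e)^t(\xi)$ for all $j$. Then $\nu_m=0$ and $\nu_0=\wt^t(\mu,\xi)-\mu$. Let $i=i_k$. The difference $\nu_k-\nu_{k-1}$ pairs to zero with $u_{k-1}\omega_j=u_k\omega_j$ for $j\ne i$. It pairs to $\tau_k^t(\xi)$ with $u_{k-1}\omega_i=-u_k\omega_i-\sum_{j\ne i}a_{ji}u_k\omega_j$. Therefore
\[
  \nu_k-\nu_{k-1}=\tau_k^t(\xi)\,u_{k-1}\alpha_{i_k}^\vee ,
\]
which is a nonnegative multiple of a positive coroot. If $\nu_0=0$, these differences sum to zero, so each of them is zero. Then all $\nu_k$ vanish, and $\xi=0$.
\end{proof}

\subsection{Compatibility of Charts}

This subsection is not needed for \eqref{main}. It shows that the comparison map does not depend on the reduced word, and that it agrees with its version in factorization parameters.

Put $x_{-i}(t)=\phi_i\left[\begin{smallmatrix}t^{-1}&0\\1&t\end{smallmatrix}\right]$. The \emph{factorization chart} \cite{BZ01} is
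\[
  x_\ii(h,t_1,\dots,t_m)=h\,x_{-i_1}(t_1)\cdots x_{-i_m}(t_m).
\]
Its comparison map $\psi_{x_\ii}$ is given by \eqref{psi}, with $\{1,\dots,m\}$ in place of $J$.

\begin{Pro}\label{charts}
Let $\theta$ be $\sigma(\ii)$ or $x_\ii$, and let $\sigma'$ be the cluster chart of any reduced word for $w_0$. Then the transition maps $T=(\sigma')^{-1}\circ\theta$ for $G$ and $T^\vee$ for $G^\vee$ are positive, and
\[
  (T^\vee)^t\circ\psi_\theta=\psi_{\sigma'}\circ T^t .
\]
\end{Pro}

\begin{proof}
The transition maps are the identity on the Cartan factor. So it suffices to show that $D_j(v,e)\sim_jD_j^\vee(v,e)$ in the coordinates of $\theta$, for all $j$ and $v$. For $\theta=\sigma(\ii)$ this is part of Theorem \ref{minors}.

For $\theta=x_\ii$, let $b_k=x_{-i_1}(t_1)\cdots x_{-i_k}(t_k)\in Bu_kB$ and $F_j(k,v)=D_j(v,e)(b_k)$. We check that $F$ is an $\ii$-array. Property (A2) is \eqref{vanish}. The element $x_{-i}(t)$ fixes $\mathsf v_j$ for $j\ne i$, and it sends $\mathsf v_i$ to $t^{-1}\mathsf v_i+\overline{s_i}\,\mathsf v_i$. This gives (A1), and for $i=i_k$ it gives
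\[
  F_i(k,v)=t_k^{-1}F_i(k-1,v)+D_i(v,s_i)(b_{k-1}).
\]
When this is substituted into (A3), the terms with $t_k^{-1}$ cancel. What remains is \eqref{FZ} for the pair $(v,e)$, evaluated at $b_{k-1}$.

For both groups, $F_j(k,e)$ is the product of the $t_n^{-1}$ with $1\le n\le k$ and $i_n=j$. So Lemma \ref{key} applies, and the case $k=m$ is the claim.
\end{proof}

\section{The Bohr-Sommerfeld Lattice and Langlands Duality}\label{sec:poisson}

In this section we recall the partial tropicalization, compute its Bohr-Sommerfeld lattice, and prove the main theorem.

\subsection{The Partial Tropicalization of \texorpdfstring{$K^*$}{K*}}

The dual Poisson-Lie group is $K^*=U_-\exp(\h)\subset\widehat G$. Its Poisson structure $\pi_{K^*}$ is determined by the inner product of Section \ref{sec:background}. We normalize it as in \cite{ABHL2}; its overall sign has no effect on what follows. For $s<0$, introduce real coordinates on a dense open subset of $K^*$ by
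\[
  \Delta_k=e^{s\lambda_k-\sqrt{-1}\varphi_k}\quad(k\in R),\qquad\text{where }\varphi_k=0\text{ for }k<0 .
\]
The $\lambda_k$ are identified with the tropicalizations of the functions $\Delta_k(hz)$, which are linear coordinates on $\h\times\R^J$:
\begin{equation}\label{lambda}
  \lambda_k=\langle u_k\omega_{i_k},\mu\rangle+\xi_k\quad(k\in J),\qquad
  \lambda_k=\langle w_0\omega_{i_k},\mu\rangle\quad(k\notin J).
\end{equation}
The \emph{partial tropicalization} is $PT(K^*)=\CC^G(\R)\times(S^1)^m$. It carries the constant Poisson structure $\pi_{PT}$ to which $s\pi_{K^*}$ converges over the interior of the cone as $s\to-\infty$ \cite[Theorem 6.18]{ABHL1}.

The limit is explicit. Put $c_{kn}=(\omega_{i_k},\omega_{i_n})-(u_k\omega_{i_k},u_n\omega_{i_n})$. The brackets on $K^*$ are
\begin{align*}
  \{\log\Delta_k,\log\Delta_n\}_{K^*}&=-\sqrt{-1}\,\sgn(n-k)\,c_{kn},\\
  \{\log\overline{\Delta}_k,\log\Delta_n\}_{K^*}&=-\sqrt{-1}\,c_{kn}+\varepsilon_{kn},
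\end{align*}
where $\varepsilon_{kn}$ decays exponentially as $s\to-\infty$ at each point over the interior of the cone. The first formula is \cite[Theorem 2.6]{KZ}. The second is the weak log-canonicity proved in \cite[Theorem 1.1, Equation (14) and Section 6]{ABHL1}. Taking the sum and the difference of these formulas, and separating real and imaginary parts, we find that $\pi_{PT}$ is given by
\begin{equation}\label{bracket}
  \{\lambda_k,\lambda_n\}=\{\varphi_k,\varphi_n\}=0,\qquad
  \{\lambda_k,\varphi_n\}=\begin{cases}c_{kn},&k<n,\\0,&k\ge n.\end{cases}
\end{equation}
This is the bracket of \cite[Section 6.1]{ABHL2}. Being constant, it is defined on all of $\h\times\R^J\times(S^1)^m$.

\subsection{Symplectic Leaves}

\begin{Lem}\label{matrix}
The components of $\mu$ are Casimirs of $\pi_{PT}$. The columns of the matrix $\Pi=[\{\xi_k,\varphi_n\}]_{k\in J,\,1\le n\le m}$ form a basis of the lattice $\kappa^{-1}(\Z^J)=\bigoplus_{k\in J}d_{i_k}^{-1}\Z$.
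\end{Lem}

\begin{proof}
Let $n\ge1$ and $k<n$. By \eqref{forms} and $W$-invariance, $d_{i_k}c_{kn}$ is the coefficient of $\alpha_{i_k}$ in
\[
  \omega_{i_n}-u_k^{-1}u_n\,\omega_{i_n}.
\]
This vector lies in the root lattice, so the coefficient is an integer. The element $u_k^{-1}u_n$ is the product of the simple reflections in positions $\max(k,0)+1,\dots,n$ of $\ii$, and only the factors $s_{i_k}$ can affect the coefficient of $\alpha_{i_k}$. If $n<k^+$ there is no such factor, and the coefficient is $0$. If $n=k^+$ the last factor is the only one, and the coefficient is $1$.

In particular, $\lambda_k$ is a Casimir for $k\notin J$. By \eqref{lambda}, so are the components of $\mu$, and $\{\xi_k,\varphi_n\}=\{\lambda_k,\varphi_n\}$ for $k\in J$. When the rows are ordered by $k^+$, the matrix $[d_{i_k}\Pi_{kn}]$ is integral and unitriangular. Its columns therefore form a basis of $\Z^J$.
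\end{proof}

Thus the symplectic leaves are the level sets of $\hw^t=\mu$. Let $\Omega$ be the symplectic form on a leaf. The Bohr-Sommerfeld condition defines the lattice of translations
\[
  \Gamma=\{\gamma\in\R^J\mid\Omega(\gamma,2\pi\,\partial/\partial\varphi_n)\in2\pi\Z\ \text{ for } 1\le n\le m\}.
\]
It is generated by the Hamiltonian vector fields of the angles $\varphi_n$, which up to sign are the columns of $\Pi$. So Lemma \ref{matrix} says that
\begin{equation}\label{Gamma}
  \kappa(\Gamma)=\Z^J .
\end{equation}

\subsection{Comparison of Lattices}

\begin{Def}[{\cite[Section 6.3]{ABHL2}}]
Let $\Lambda_0$ be the set of $x\in\CC^G(\R)$ such that $\wt^t(x)=\hw^t(x)$ and $\psi(\hw^t(x))\in X^*_+(H)$. The \emph{Bohr-Sommerfeld lattice} of $PT(K^*)$ is
\[
  \Lambda=\bigl(\Lambda_0+(\{0\}\times\Gamma)\bigr)\cap\CC^G(\R).
\]
\end{Def}

\begin{Thm}\label{mainthm}
For every connected semisimple $G$ and every reduced word for $w_0$, the comparison map $\psi_\sigma$ restricts to a bijection $\Lambda\to\CC^{G^\vee}$. For each $\lambda\in X^*_+(H)$, it takes the points of $\Lambda$ on the leaf $\hw^t=\psi^{-1}(\lambda)$ onto the points of $\CC^{G^\vee}$ of highest weight $\lambda$.
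\end{Thm}

\begin{proof}
By Lemma \ref{highest}(b), we have $\Lambda_0=\psi^{-1}(X^*_+(H))\times\{0\}$. Hence
\[
  \Lambda=\bigl(\psi^{-1}(X^*_+(H))\times\Gamma\bigr)\cap\CC^G(\R).
\]
By \eqref{Gamma} and Corollary \ref{cones},
\[
  \psi_\sigma(\Lambda)=\bigl(X^*_+(H)\times\Z^J\bigr)\cap\CC^{G^\vee}(\R).
\]
By Lemma \ref{highest}(a) for $G^\vee$, the right-hand side is unchanged if $X^*_+(H)$ is replaced by $X^*(H)$. It is therefore $\CC^{G^\vee}$. The last assertion holds because the first component of $\psi_\sigma$ is $\psi$.
\end{proof}

\begin{Rmk}
By \cite[Theorem 6.15]{BK}, the points of $\CC^{G^\vee}$ of highest weight $\lambda$ form the crystal of the irreducible $G$-module $V_\lambda$. So the Bohr-Sommerfeld points of the corresponding leaf label the canonical basis of $V_\lambda$. Theorem \ref{mainthm} and Proposition \ref{charts} also show that the tropical transition map between the cluster charts of two reduced words identifies their Bohr-Sommerfeld lattices.
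\end{Rmk}

\appendix
\section{Example: Types \texorpdfstring{$B_2$}{B2} and \texorpdfstring{$C_2$}{C2}}\label{app}

Write $a=-a_{21}$ and $b=-a_{12}$. Then $(a,b)=(2,1)$ for $G=\SO_5$, with $(d_1,d_2)=(1,2)$, and $(a,b)=(1,2)$ for $G^\vee=\Sp_4$. Take $\ii=(1,2,1,2)$, so that $J=\{-2,-1,1,2\}$. The recursion of Lemma \ref{key} for the array $F$ in the proof of Theorem \ref{minors} gives
\[
  p_1=\frac{\Delta_{-2}^a}{\Delta_{-1}\Delta_1}+\frac{\Delta_2^a}{\Delta_1},\qquad
  p_2=\frac{\Delta_{-2}+\Delta_1^b}{\Delta_{-2}\Delta_2},\qquad
  D_1(w_0,s_2s_1)=\frac{\Delta_1}{\Delta_{-2}^a},\qquad
  D_j(w_0,w_0)=\frac1{\Delta_{-j}} .
\]
The minor $q_2=\Delta_2$ is a coordinate. The minor $q_1$ belongs to the cluster of the other reduced word, and the recursion for $F'$ computes it:
\[
  q_1=\frac{1}{D_1(w_0,s_2s_1)}\left(\frac{D_2(w_0,w_0)^a}{D_1(w_0,w_0)}+p_2^{\,a}\right)
     =\frac1{\Delta_1}\left(\Delta_{-1}+\Bigl(\frac{\Delta_{-2}+\Delta_1^b}{\Delta_2}\Bigr)^{a}\right).
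\]
For the two groups this tropicalizes to
\begin{align*}
  q_1^t(\xi)&=\min\{\xi_{-1},\ 2\xi_{-2}-2\xi_2,\ 2\xi_1-2\xi_2\}-\xi_1,\\
  (q_1^\vee)^t(\eta)&=\min\{\eta_{-1},\ \eta_{-2}-\eta_2,\ 2\eta_1-\eta_2\}-\eta_1 .
\end{align*}
The substitution $\eta=\kappa(\xi)$ doubles the coordinates with index $\pm2$, and it turns the second expression into the first.

\end{document}
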